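\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\newtheorem*{secthm}{Second Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ran}{\RR_{\mathrm{an}}}
\DeclareMathOperator{\rk}{rk}

\title[Dirichlet series over o-minimal structures]{Dirichlet series over polynomially bounded o-minimal structures}
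\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03C64; Secondary 11M41, 11J81, 32B20}
\keywords{Zeta function, Dirichlet series, o-minimality, amalgamation, finite determinacy}

\begin{document}

\begin{abstract}
We prove that every polynomially bounded o-minimal expansion of $\Ran$ with rational exponents stays o-minimal and polynomially bounded when all convergent Dirichlet series are adjoined to it, in the variables $x=e^{-s}$. Every such structure therefore has an o-minimal expansion defining the exponential function and the Zeta function on $(1,\infty)$. The joint o-minimality of Gamma and Zeta is one instance. The assumption on the exponents cannot be omitted, because $\zeta(s)+e^{-s^2}\sin s$ also generates an o-minimal structure.
\end{abstract}

\maketitle

\section*{Introduction}

We prove an amalgamation theorem for o-minimal structures in which one of the two structures is generated by Dirichlet series, and the other is subject only to growth conditions and to containing the restricted analytic functions.

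Two o-minimal expansions of the real field need not have a common o-minimal expansion, even if both are polynomially bounded \cite{RSW}. A much studied test case was that of Euler's Gamma function on $(0,\infty)$ and the Riemann Zeta function on $(1,\infty)$. Neither is definable in $\RR_{\mathrm{an},\exp}$ \cite{DMM}. Van den Dries and Speissegger placed $\zeta$ in the o-minimal structure $(\RR_{\mathrm{an}^*},\exp)$ and $\Gamma$ in the o-minimal structure $(\RR_\G,\exp)$ \cite{DS98,DS00}, and neither structure defines both functions \cite{DS00,RSS24}. Rolin, Servi and Speissegger \cite{RSS22} found a common o-minimal home for them. They extended multisummability to series with real exponents, which gave a quasianalytic class to which \cite{RS} applies.

That approach depends on knowing how the functions of $\RR_\G$ are summed. Speissegger's theorem on the Pfaffian closure \cite{Sp}, by contrast, adjoins functions to a structure about which nothing is known beyond o-minimality. But it concerns solutions of differential equations, and $\zeta$ satisfies no algebraic differential equation. Our aim is a theorem of this second kind for Dirichlet series.

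We let $\D_n$ be the set of all functions on $(0,1)^n$ of the form
\[
F(x)=\sum_{m_1,\dots,m_n\ge1}A_m\,x_1^{\log m_1}\cdots x_n^{\log m_n},\qquad A_m\in\RR,
\]
where the series converges absolutely at $(R,\dots,R)$ for some $R>1$, and we put $\D:=(\D_n)_n$. With $x_i=e^{-s_i}$, and up to a translation of $s$, these are all the real multiple Dirichlet series $\sum A_m m_1^{-s_1}\cdots m_n^{-s_n}$ that converge absolutely somewhere. Throughout, ``definable'' allows real parameters. A polynomially bounded structure has \textbf{rational exponents} if it defines $x\mapsto x^r$ on $(0,\infty)$ only for $r\in\QQ$.

\begin{mainthm}
Let $\R$ be a polynomially bounded o-minimal expansion of $\Ran$ with rational exponents. Then $(\R,\D)$ is o-minimal and polynomially bounded.
\end{mainthm}

\begin{maincor}
For every such $\R$, the structure $(\R,\D,\exp)$ is o-minimal and exponentially bounded. It defines $\zeta$ on $(1,\infty)$, and it defines every real Dirichlet series on every closed half-line to the right of its abscissa of convergence.
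\end{maincor}

For $\R=\RR_\G$, this gives a new proof that $\Gamma$ and $\zeta$ are definable in one o-minimal structure. The theorem applies equally to the quasianalytic Denjoy--Carleman structures of \cite{RSW} and to the structures generated by trajectories in \cite{RSaS}. We do not assume that $\R$ comes from a quasianalytic class, nor that it has smooth cell decomposition.

For Euler products, the method does not even need convergence.

\begin{secthm}
Let $\R$ be as above. For each prime $p$, let $L_p$ be a convergent real power series in one variable with $L_p(0)=0$, and assume that $L_p'(0)\ne0$ for infinitely many $p$. Let $L$ be real analytic on a neighbourhood of $[0,\infty)$, and assume that for all $k\ge0$ and $N\ge1$,
\begin{equation}\label{euler}
\frac{d^k}{ds^k}\Big(L(s)-\sum_{p\le N}L_p(p^{-s})\Big)=O(N^{-s})\quad\text{as }s\to+\infty.\tag{$*$}
\end{equation}
\begin{enumerate}
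\item The expansion of $\R$ by the function $L(-\log x)$ on $(0,1)$ is o-minimal and polynomially bounded.
\item There is a polynomially bounded o-minimal expansion of $\Ran$ whose expansion by $\zeta$ on $(1,\infty)$ is not o-minimal. So the Main Theorem fails without the assumption on the exponents.
\end{enumerate}
\end{secthm}

Following Bohr \cite{Bohr}, we view a Dirichlet series as a power series in infinitely many variables, one for each prime. Near any given nonstandard point, we show that the variables of all large primes can be set to zero, provided finitely many of the others are multiplied by suitable units. The graph of a tuple of Dirichlet series is then parametrized by a restricted analytic map, evaluated at elements with $\QQ$-linearly independent valuations. By the valuation inequality, $\R$ sees no relation among such elements. This is the only place where we use the growth conditions on $\R$.

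Section \ref{series} sets up the series we need; a theorem on logarithms of algebraic numbers enters here, to control coincidences among the exponents. Section \ref{determinacy} proves the finite determinacy just described, and Section \ref{omin} deduces o-minimality and polynomial boundedness from it.

\begin{rmks}
(1) The Main Theorem does not contain that of \cite{RSS22}. The structure built there also defines series with other supports, and it comes with a quantifier elimination that we do not obtain.

(2) The deformation in Section \ref{determinacy} is the homotopy method of singularity theory \cite{Ma}. Deducing o-minimality from bounds on regular zeros follows Wilkie \cite{Wi} and Karpinski and Macintyre \cite{KM}. Chernikov, Kaplan and Padgett \cite{CKP} recently combined this route with nonstandard points and Hermite interpolation in their study of Abel functions. That a sufficiently transcendental expansion can force o-minimality is an idea of \cite{RSaS} and \cite{LG}. The presence of infinitely many independent exponents in $\zeta$ was used in \cite{DS00,RSS24} to prove non-definability.
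\end{rmks}

\section{Series at a nonstandard point}\label{series}

\subsection{Preliminaries}

We fix $\R$ as in the Main Theorem. Let $\mathfrak c:=2^{\aleph_0}$, and let $\UU$ be a $(2^{\mathfrak c})^+$-saturated elementary extension of $\RR$ equipped with all its relations. Sets and maps defined over $\RR$ are extended to $\UU$ without change of notation. We denote by $v$ the valuation of $\UU$ whose valuation ring consists of the finite elements. Its value group is an ordered $\RR$-vector space, with $rv(y)=v(|y|^r)$. For $a\in(\UU^\times)^n$, we let $\rk(a)$ be the dimension of the $\RR$-span of $v(a_1),\dots,v(a_n)$.

We use three known results. The first is a case of the valuation inequality \cite[Section 5]{vdD}.

\begin{fact}\label{valineq}
If $N$ coordinates of $y\in\UU^k$ are nonzero and have $\QQ$-linearly independent valuations, then every $\R$-definable set containing $y$ has dimension at least $N$.
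\end{fact}

The second is due to Emsalem and rests on Waldschmidt's work on matrices of logarithms; see \cite[Chapter 11]{Wa}. Let $\mathcal L$ be the $\QQ$-vector space of all logarithms of nonzero algebraic numbers.

\begin{fact}\label{logs}
If $V$ is a $\CC$-subspace of $\CC^d$ with $V\cap\QQ^d=\{0\}$, then $V\cap\mathcal L^d$ has finite dimension over $\QQ$.
\end{fact}

The third comes from the Perron algorithm; see \cite{El}.

\begin{fact}\label{perron}
Given finitely many nonnegative elements of a finitely generated ordered abelian group, there is a basis of the group, consisting of positive elements, of which they are all $\NN$-linear combinations.
\end{fact}

\subsection{Coordinates}\label{coords}

For the rest of this section, we fix a point $a\in(0,1)^n$ with coordinates in $\UU$, and we set $\rho:=\rk(a)$ and $\gamma_i:=v(a_i)\ge0$. After renumbering, $\gamma_1,\dots,\gamma_\rho$ is a basis of $E:=\sum_i\RR\gamma_i$. For $\alpha=\sum_{i\le\rho}r_i\gamma_i\in E$, we write $t^\alpha$ for the function $x_1^{r_1}\cdots x_\rho^{r_\rho}$; its value at $a$ has valuation $\alpha$. Let $b_i>0$ be the standard part of $a_i/t^{\gamma_i}(a)$, and define functions $u_i$ by
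\begin{equation}\label{xi}
x_i=b_i\,t^{\gamma_i}(1+u_i).
\end{equation}
Then $u_i=0$ for $i\le\rho$, and $u:=(u_{\rho+1},\dots,u_n)$ is infinitesimal at $a$. Note that $b_i\le1$ if $\gamma_i=0$.

As an ordered vector space, $E$ is isomorphic to the lexicographically ordered $\RR^\rho$, and we identify the two. For real $K\ge0$, the \textbf{$K$-coordinates} of $\alpha\in E$ are
\[
\alpha^K_1:=\alpha_1,\qquad \alpha^K_j:=\alpha_j+K\alpha^K_{j-1}\quad(1<j\le\rho).
\]
Let $C_K$ be the cone on which they are all nonnegative, and let $|\alpha|_K$ be their sum. The cones $C_K$ increase with $K$, and their union is $E^{\ge0}$. If $K\le K'$, then the $K'$-coordinates are nonnegative linear combinations of the $K$-coordinates, and $|\cdot|_K$ and $|\cdot|_{K'}$ are comparable on $C_K$. We drop the subscript once $K$ is fixed.

Let $\Omega_{K,\epsilon}$ be the open set of all $x\in(0,1)^n$ at which $|u_i|<\epsilon$ for all $i$, and $t^\alpha<\epsilon$ for the $\rho$ basis vectors $\alpha$ associated with the $K$-coordinates. For all real $K\ge 0$ and $\epsilon>0$ it contains $a$, and on it we have
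\[
t^\alpha\le\epsilon^{|\alpha|_K}\quad\text{for }\alpha\in C_K.
\]

\subsection{Exponents}

By Fact \ref{perron}, the group generated by the $\gamma_i$ has a basis $w_1,\dots,w_d>0$ such that each $\gamma_i$ lies in $\sum_j\NN w_j$. For each prime $p$ we put $\lambda_{p,j}:=(\log p)w_j$, and we let $\Lambda\subseteq E$ be the group generated by all $w_j$ and all $\lambda_{p,j}$.

\begin{lemma}\label{basis}
There are $P\ge8$ and positive $\lambda_1,\dots,\lambda_h\in\Lambda$ such that
\begin{enumerate}
\item $\lambda_1,\dots,\lambda_h$ and the $\lambda_{p,j}$ with $p>P$ form a basis of $\Lambda$;
\item the $w_j$, and the $\lambda_{p,j}$ with $p\le P$, lie in $\NN\lambda_1+\dots+\NN\lambda_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the complexification of $\{z\in\RR^d:\sum z_jw_j=0\}$; then $V\cap\QQ^d=\{0\}$. A relation $\sum r_{p,j}\lambda_{p,j}=0$ with rational coefficients gives the point $(\sum_pr_{p,j}\log p)_j$ of $V\cap\mathcal L^d$, and this point determines the relation. By Fact \ref{logs}, these relations form a space of finite dimension. Including $w_1,\dots,w_d$ raises the dimension by at most $d$. So there is a $P$ such that no relation among the generators of $\Lambda$ involves a prime $p>P$. Now apply Fact \ref{perron} to the group generated by the elements listed in (2).
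\end{proof}

We denote this basis by $(\lambda_q)_{q\in Q}$, and we write $\alpha=\sum_qn_q(\alpha)\lambda_q$ for $\alpha\in\Lambda$. For $N\ge P$, we let $Q_N$ be the finite set consisting of $1,\dots,h$ and the $(p,j)$ with $P<p\le N$. A subset of $[0,\infty)$ is \textbf{natural} if all its bounded subsets are finite. Sums of finitely many natural sets are natural, and so is the monoid generated by a natural set.

\begin{df}
A set $\Delta\subseteq\Lambda$ is \textbf{admissible} if there are $K,N,C$ such that
\begin{itemize}
\item[(a)] $\Delta\subseteq C_K$, and each $K$-coordinate maps $\Delta$ onto a natural set;
\item[(b)] $n_q(\alpha)\ge0$ for all $\alpha\in\Delta$ and $q\notin Q_N$;
\item[(c)] $\sum_q|n_q(\alpha)|\le C|\alpha|_K$ for all $\alpha\in\Delta$.
\end{itemize}
\end{df}

We may always increase $K$ and $N$. So finite unions of admissible sets are admissible. Since $|\cdot|_K$ is additive, the monoid generated by an admissible set is admissible. This applies to
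\[
\Delta_+:=\sum_{q\in Q}\NN\lambda_q,
\]
which contains $\gamma_i$ and $(\log m)\gamma_i$ for all $i$ and all integers $m\ge1$.

\begin{lemma}\label{shift}
A nonempty admissible set $\Delta$ has a least element $\beta$, and $\Delta-\beta$ is admissible.
\end{lemma}

\begin{proof}
By (a) and Dickson's lemma, there is a finite $\Delta_0\subseteq\Delta$ with $\Delta\subseteq\Delta_0+C_K$. Then $\beta:=\min\Delta_0$ is the least element of $\Delta$. Increase $K$ so that $\Delta_0-\beta\subseteq C_K$; then $\Delta-\beta$ satisfies (a). It satisfies (b) after increasing $N$. Finally,
\[
\sum_q|n_q(\alpha-\beta)|\le C|\alpha-\beta|_K+C'\quad\text{for }\alpha\in\Delta,
\]
with a constant $C'$. By (a), $|\cdot|_K$ has a positive lower bound on the nonzero elements of $\Delta-\beta$, so (c) follows.
\end{proof}

\subsection{Summable families}

We consider formal series $g=\sum g_{\alpha\mu}t^\alpha u^\mu$ with real coefficients, where $\alpha\in\Lambda$ and $\mu\in\NN^e$, for some $e\ge0$. The \textbf{exponents} of $g$ are the $\alpha$ that occur in it. If they lie in $C_K$, we set
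\[
\|g\|_r:=\sum|g_{\alpha\mu}|\,r^{|\alpha|_K+|\mu|}.
\]
A countable family $(g_i)$ is \textbf{summable} if all its exponents lie in one admissible set and $\sum_i\|g_i\|_r<\infty$ for some $r>0$. This does not depend on the choice of a sufficiently large $K$. The series that form a summable family on their own make up a ring $\OO_e$. Termwise sums of two summable families are summable, and so are multiples of a summable family by a fixed element of $\OO_e$. For tuples of series, we use these notions componentwise.

The next lemma is our substitute for Noetherianity.

\begin{lemma}\label{noether}
Let $(g_i)_{i\in I}$ be a summable family in $\OO_e^l$. Then there are a finite set $S\subseteq I$ and, for each $s\in S$, a summable family $(A_{is})_{i\in I}$ in $\OO_e$, such that
\[
g_i=\sum_{s\in S}A_{is}\,g_s\quad\text{for all }i\in I.
\]
\end{lemma}

\begin{proof}
For fixed $e$, the case $l=1$ implies the general case. Indeed, applying it to the first components, we obtain a summable family $g_i-\sum_sA_{is}g_s$ with first component zero, and we conclude by induction on $l$.

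So let $l=1$; we proceed by induction on $e$. We may assume that the family is not zero. By Lemma \ref{shift}, it has a least exponent $\beta$, and the family $(t^{-\beta}g_i)$ is summable. So we may assume that $\beta=0$. Choose $i_0$ such that the coefficient of $t^0$ in $g:=g_{i_0}$ is not zero, and fix an admissible monoid containing all exponents of the family. If $e=0$, then $g$ is a unit by the geometric series, and we take $S=\{i_0\}$.

Let $e>0$. After a linear change of the variables $u$, the part of $g$ with $\alpha=0$ and $\mu_1=\dots=\mu_{e-1}=0$ is $u_e^kW(u_e)$, with $W(0)\ne0$. Consider the Banach algebra of series with exponents in our monoid, normed with a radius $\sigma$ for $u_e$ and a radius $r$ for the other variables. Choosing first $\sigma$ and then $r$ small, we arrange that $\sum_i\|g_i\|<\infty$, that $\|W^{-1}\|<\infty$ and, by dominated convergence, that
\[
\|W^{-1}g-u_e^k\|<\sigma^k/2.
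\]
Division with remainder by $u_e^k$ then gives, by the usual iteration,
\[
g_i=B_ig+R_i,\qquad\deg_{u_e}R_i<k,\qquad\|B_i\|+\|R_i\|\le C\|g_i\|,
\]
with $C$ independent of $i$. We view $(R_i)$ as a summable family in $\OO_{e-1}^k$. The inductive hypothesis gives $R_i=\sum_sA_{is}R_s$, so that
\[
g_i=B_ig+\sum_sA_{is}(g_s-B_sg),
\]
as required.
\end{proof}

\section{Finite determinacy}\label{determinacy}

\begin{df}\label{fd}
A $C^1$ map $F:(0,1)^n\to\RR^l$ is \textbf{finitely determined} if for every $a\in(0,1)^n$ with coordinates in $\UU$, there are
\begin{itemize}
\item an open set $\Omega\subseteq(0,1)^n$, defined over $\RR$, that contains $a$,
\item an analytic map $H$, definable in $\Ran$, on an open box $B\subseteq\RR^M\times\RR^{n-\rk(a)}$, for some $M$, and
\item a $C^1$ map $\Psi:\Omega\to B$,
\end{itemize}
such that $(x,F(x))=H(\Psi(x))$ on $\Omega$, and the first $M$ coordinates of $\Psi(a)$ are nonzero and have $\QQ$-linearly independent valuations.
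\end{df}

No definability is required of $\Omega$ or $\Psi$. In both proofs below, we fix $a$ and use the notation of Section \ref{series}. We take $\Omega=\Omega_{K,\epsilon}$ and
\begin{equation}\label{psi}
\Psi=\big((c_q\,t^{\lambda_q})_{q\in Q_N},\,u\big),
\end{equation}
with $C^1$ functions $c_q:\Omega\to[\frac12,2]$, and $H$ is a tuple of convergent power series. The valuations in question are then the $\lambda_q$, which are independent by Lemma \ref{basis}, and $\Psi(\Omega)$ lies in any given box around the origin once $\epsilon$ is small. So in each case it suffices to find $N$, the $c_q$ and $H$.

\subsection{Convergent Dirichlet series}

\begin{prop}\label{dirichlet}
Every finite tuple $F$ of functions in $\D_n$ is finitely determined.
\end{prop}

\begin{proof}
Put $G(x):=(x,F(x))$ and $\OO:=\OO_{n-\rho}$, and fix $K$ with $\Delta_+\subseteq C_K$. By \eqref{xi}, the function $x_i^{\log m}$ is given by the series $b_i^{\log m}t^{(\log m)\gamma_i}(1+u_i)^{\log m}$, and
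\[
\big\|x_i^{\log m}\big\|_r\le\Big(\frac{b_i\,r^{|\gamma_i|}}{1-r}\Big)^{\log m}.
\]
Given $R>1$, this is at most $R^{\log m}$ for all $m$, once $r$ is small. Hence $G$ is given on some $\Omega_{K,\epsilon}$ by a tuple $\sum G_{\alpha\mu}t^\alpha u^\mu$ of elements of $\OO$ with exponents in $\Delta_+$. If $\rho=0$, we are done. Otherwise, let $D_q$ be the derivation of $\OO$ that multiplies $t^\alpha u^\mu$ by $n_q(\alpha)$.

\medskip\noindent\textbf{Claim.} \textsl{There are $N$, a set $S\subseteq Q_N$ and series $B_q\in\OO$, for $q\in S$, such that
\begin{equation}\label{tail}
\sum_{q\notin Q_N}D_qG=\sum_{q\in S}B_q\,D_qG.
\end{equation}
Moreover, every exponent $\alpha$ of every $B_q$ satisfies $n_{q'}(\alpha)\ge0$ for all $q'\notin Q_N$, and
\[
\deg\alpha:=\sum_{q'\notin Q_N}n_{q'}(\alpha)\ge1.
\]}

To prove the claim, set $k_p:=\lceil\frac12\log p\rceil$ and $\ell_p:=\log p-k_p$ for $p>P$. Then $0<\ell_p\le\frac12\log p$, and $\ell_p\to\infty$. Put
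\[
g_{p,j}:=t^{-\ell_pw_j}D_{p,j}G.
\]
An exponent $\alpha$ of $G$ contributes to $g_{p,j}$ only if $n_{p,j}(\alpha)\ge1$. In that case
\[
\alpha-\ell_pw_j=(\alpha-\lambda_{p,j})+k_pw_j\in\Delta_+\quad\text{and}\quad|\alpha-\ell_pw_j|\ge|\alpha|/2.
\]
By (c) it follows, for each component of $G$ and small $r$, that
\[
\sum_{p,j}\|g_{p,j}\|_r\le\sum_{\alpha,\mu}C|\alpha|\,|G_{\alpha\mu}|\,r^{|\alpha|/2+|\mu|}<\infty.
\]
We apply Lemma \ref{noether} to the family $(g_{p,j})_{p>P}$, separately for each $j$. This gives finite sets $S_j$ of primes and summable families $(A_{p,p',j})_p$ such that
\begin{equation}\label{each}
D_{p,j}G=\sum_{p'\in S_j}A_{p,p',j}\;t^{(\ell_p-\ell_{p'})w_j}\,D_{p',j}G.
\end{equation}
Choose $N$ larger than $P$ and all elements of the $S_j$, and so large that $\ell_p\ge\ell_{p'}+1$ for $p>N$ and $p'\in S_j$, and that the exponents of the $A_{p,p',j}$ satisfy (b). For $p>N$, the elements
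\[
(\ell_p-\ell_{p'})w_j=\lambda_{p,j}-\lambda_{p',j}+(k_{p'}-k_p)w_j
\]
form an admissible set: (a) holds because $\ell_p\to\infty$, and (c) because $k_p=O(\ell_p-\ell_{p'})$. The only nonzero coordinate of such an element outside $Q_N$ is $n_{p,j}=1$. So we let $S:=\{(p',j):p'\in S_j\}$ and
\[
B_{p',j}:=\sum_{p>N}A_{p,p',j}\;t^{(\ell_p-\ell_{p'})w_j},
\]
and we sum \eqref{each} over $p>N$ and all $j$. This proves the claim.

\medskip
Increase $K$ so that it serves for all the $B_q$. If $g\in\OO$ has exponents satisfying (a)--(c) with this $K$ and $N$, we define
\[
\widetilde g(x,c,\tau):=\sum_{\alpha,\mu}g_{\alpha\mu}\;\tau^{\deg\alpha}\prod_{q\in S}c_q^{\,n_q(\alpha)}\;t^\alpha u^\mu .
\]
For $\frac13\le|c_q|\le3$ and $|\tau|\le3$, the inserted factor has modulus at most $3^{C|\alpha|}$. So if $\epsilon$ is small, $\widetilde g$ is an analytic function of $x\in\Omega_{K,\epsilon}$, $c$ and $\tau$. The map $g\mapsto\widetilde g$ respects sums and products, so \eqref{tail} becomes
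\[
\tau\,\frac{\partial\widetilde G}{\partial\tau}=\sum_{q\in S}\widetilde B_q\;c_q\,\frac{\partial\widetilde G}{\partial c_q}.
\]
All exponents of $B_q$ have $\deg\alpha\ge1$, and in particular they are nonzero. Therefore $\widetilde B_q/\tau$ is analytic, also at $\tau=0$, and it tends to $0$ uniformly as $\epsilon\to0$. For small $\epsilon$, the system
\[
\frac{dc_q}{d\tau}=-c_q\,\frac{\widetilde B_q(x,c,\tau)}{\tau},\qquad c_q(1)=1\qquad(q\in S)
\]
thus has a solution $c(x,\tau)\in[\frac12,2]^S$ for $0\le\tau\le1$, depending analytically on $x\in\Omega_{K,\epsilon}$. By the chain rule, $\widetilde G$ is constant along this solution. Hence
\[
G(x)=\widetilde G(x,1,1)=\widetilde G(x,c(x,0),0)=H(\Psi(x)),
\]
where $\Psi$ is given by \eqref{psi}, with $c_q:=c_q(x,0)$ for $q\in S$ and $c_q:=1$ otherwise, and
\[
H(X,u):=\sum_{\deg\alpha=0}\ \sum_\mu G_{\alpha\mu}\prod_{q\in Q_N}X_q^{n_q(\alpha)}\,u^\mu .
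\]
As the exponents of $G$ lie in $\Delta_+$, this is a tuple of ordinary power series in finitely many variables. It converges for $|X_q|\le r^{|\lambda_q|}$ and $|u_i|\le r$, if $r$ is small.
\end{proof}

\subsection{Asymptotic Euler products}

\begin{prop}\label{eulerprop}
Let $L$ be as in the Second Theorem, and let $m\ge1$. Then the map with components $L^{(k)}(-\log x_i)$, for $k<m$ and $i\le n$, is finitely determined.
\end{prop}

\begin{proof}
Put $s_i:=-\log x_i$ and $z_i:=-\log(b_i(1+u_i))$. If $\gamma_i=0$, then $s_i=z_i$, and each $L^{(k)}(s_i)$ is a convergent power series in $u$. Let $\delta_1>\dots>\delta_J$ be the distinct nonzero $\gamma_i$, and set $\delta_{J+1}:=0$. With $I_j:=\{i:\gamma_i=\delta_j\}$ and $\sigma_j:=-\log t^{\delta_j}$, we have $s_i=\sigma_j+z_i$ for $i\in I_j$.

Let $M_j:=m|I_j|$, and list the nodes $z_i$, for $i\in I_j$, each $m$ times. For a smooth function $g(z)$, let $\partial_jg\in\RR^{M_j}$ be the vector of its divided differences at the initial segments of this list. By the Hermite--Genocchi formula, $\partial_jg$ depends smoothly on the nodes and is bounded in terms of the derivatives of $g$ on their convex hull. It vanishes exactly when $g$ vanishes at the nodes with their multiplicities.

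Choose reals $\log P=y_0<y_1<\dots<y_J$ and sets $S_j$ of $M_j$ primes such that $L_p'(0)\ne0$ and $y_{j-1}<\log p<y_j$ for $p\in S_j$. Put $S:=\bigcup S_j$, and define elements of $E$ by
\[
\omega_p:=\sum_{i=1}^J\max\{y_i-\log p,0\}\,(\delta_i-\delta_{i+1})\quad(p\in S),\qquad
\nu_j:=\sum_{i=j}^Jy_i\,(\delta_i-\delta_{i+1}).
\]
Then $\omega_p>0$, and comparing the sums term by term gives
\begin{equation}\label{convex}
\omega_p+(\log p)\delta_j-\nu_j\quad\text{is zero for }p\in S_j\text{ and positive for }p\in S\setminus S_j.
\end{equation}
Fix $N>e^{y_J}$; then $(\log N)\delta_j-\nu_j>0$. Choose $K$ so that $C_K$ contains $\Delta_+$ and the finitely many positive elements just mentioned.

For $\eta\in\RR^S$ with $|\eta|\le1$, put $c_p:=\exp(\eta_pt^{\omega_p})$ if $p\in S$, and $c_p:=1$ otherwise. Let $r_j\ge1$ be the sum of the coordinates of $\delta_j$ in the basis $w_1,\dots,w_d$, and set
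\[
L_j^\eta(z):=\sum_{p\le N}L_p\big(c_p^{r_j}\,t^{(\log p)\delta_j}\,p^{-z}\big),\qquad
T_j(x,\eta):=t^{-\nu_j}\,\partial_j\big(L_j^\eta(z)-L(\sigma_j+z)\big).
\]
The following estimates are uniform for $x\in\Omega_{K,\epsilon}$, $|\eta|\le1$ and bounded $z$, as $\epsilon\to0$, and they may be differentiated in $z$. By \eqref{euler},
\[
L_j^0(z)-L(\sigma_j+z)=O\big(t^{(\log N)\delta_j}\big),
\]
so $T_j(x,0)\to0$. For $p\in S$,
\[
\frac{\partial L_j^\eta}{\partial\eta_p}(z)=t^{\omega_p+(\log p)\delta_j}\big(r_jL_p'(0)\,p^{-z}+o(1)\big).
\]
By \eqref{convex}, the Jacobian matrix of $T=(T_1,\dots,T_J)$ with respect to $\eta$ therefore tends to a block diagonal matrix. The columns of its $j$th block are $r_jL_p'(0)\,\partial_j(p^{-z})$ for $p\in S_j$, taken at the nodes for $u=0$. This block is invertible, because a nontrivial linear combination of $M_j$ distinct real exponentials has fewer than $M_j$ real zeros, counted with multiplicity.

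For small $\epsilon$, the contraction principle now gives a unique zero $\eta(x)$ of $T(x,\cdot)$ in the unit ball, and $\eta$ is $C^1$ by the implicit function theorem. For this $\eta$ we have
\[
L^{(k)}(s_i)=(L_j^\eta)^{(k)}(z_i)\quad\text{for }i\in I_j\text{ and }k<m.
\]
Define $\Psi$ by \eqref{psi}, with $c_q:=c_p$ if $q=(p,j')$ and $c_q:=1$ if $q\in\{1,\dots,h\}$. By Lemma \ref{basis} and the definition of $r_j$, each $c_p^{r_j}t^{(\log p)\delta_j}$ and each $t^{\gamma_i}$ is a monomial in the components of $\Psi$. So the $x_i$ and the $L^{(k)}(s_i)$ are convergent power series in $\Psi$.
\end{proof}

\section{O-minimality and polynomial boundedness}\label{omin}

A \textbf{system} is a sequence $\F=(\F_n)$ of sets of real analytic functions on $(0,1)^n$ that is closed under permuting variables, adding dummy variables, and applying the operators $x_i\,\partial/\partial x_i$. We prove the following in this section.

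\begin{thm}\label{general}
Let $\F$ be a system in which every finite tuple from each $\F_n$ is finitely determined. Then $(\R,\F)$ is o-minimal and polynomially bounded.
\end{thm}

Fix such an $\F$. Let $\theta:\RR\to(0,1)$ be a semialgebraic analytic diffeomorphism, which we apply to tuples coordinatewise. An \textbf{$\F$-map of class $C^r$} is a map on $\RR^n$ of the form
\[
f(\xi)=\Phi\big(\xi,F(\theta(\xi))\big),
\]
where $F$ is a finite tuple from $\F_n$ and $\Phi$ is an everywhere defined $\R$-definable $C^r$ map. These maps are closed under concatenation and under permuting and adding variables. The partial derivatives of an $\F$-map of class $C^{r+1}$ are $\F$-maps of class $C^r$. A zero of a map is \textbf{regular} if the differential there is surjective.

\subsection{Regular zeros}

\begin{lemma}\label{rank}
Let $f:\RR^n\to\RR^k$ be an $\F$-map of class $C^1$, and let $\xi\in\UU^n$ be a regular zero of $f$. If $z_1,\dots,z_r\in\RR(\xi)^\times$ have $\RR$-linearly independent valuations, then $r\le n-k$.
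\end{lemma}

\begin{proof}
Replacing $z_i$ by $\pm z_i^{\pm1}$, we may assume that each $z_i$ is a positive infinitesimal. Write $z_i=P_i(\xi)/P_i^*(\xi)$ with real polynomials $P_i$ and $P_i^*$. We add a variable $\xi_i'$ and the equation $P_i^*(\xi)\theta(\xi_i')=P_i(\xi)$, for each $i$. This keeps the zero regular and does not change $n-k$. So we may assume that $a:=\theta(\xi)$ satisfies $\rk(a)\ge r$.

Let $H$, $\Psi$ and $M$ be given by Definition \ref{fd}, for $a$ and the tuple $F$ occurring in $f$. Put $\Phi'(x,y):=\Phi(\theta^{-1}(x),y)$. Then $g:=\Phi'\circ H$ is an $\R$-definable $C^1$ map on an open subset of $\RR^{M+n-\rk(a)}$, and $f\circ\theta^{-1}=g\circ\Psi$ on $\Omega$. By the chain rule, $\Psi(a)$ is a regular zero of $g$. The regular zeros of $g$ form an $\R$-definable set of dimension $M+n-\rk(a)-k$. By Fact \ref{valineq}, this number is at least $M$.
\end{proof}

\begin{lemma}\label{uniform}
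Let $f:\RR^m\times\RR^n\to\RR^n$ be an $\F$-map of class $C^1$. The number of regular zeros of $f(b,\cdot)$ has a finite bound independent of $b\in\RR^m$.
\end{lemma}

\begin{proof}
If not, then by saturation there is $b\in\UU^m$ such that $f(b,\cdot)$ has more than $2^{\mathfrak c}$ regular zeros in $\UU^n$. Their projection $Y$ on some coordinate also has more than $2^{\mathfrak c}$ elements.

Suppose that the values $v(y-y')$, for distinct $y,y'\in Y$, span a space of finite dimension over $\RR$. Then there are at most $\mathfrak c$ of them. By the Erd\H os--Rado theorem, $Y$ has a subset of size $\mathfrak c^+$ in which all differences have the same valuation. This is impossible, as the residue field of $v$ is $\RR$.

So there are regular zeros $\xi^1,\dots,\xi^l$ of $f(b,\cdot)$ among whose coordinate differences we find $m+1$ elements with $\RR$-linearly independent valuations. But $(b,\xi^1,\dots,\xi^l)$ is a regular zero of the $\F$-map $\big(f(b,\xi^j)\big)_{j\le l}$, which has $m+ln$ variables and $ln$ components. This contradicts Lemma \ref{rank}.
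\end{proof}

\subsection{O-minimality}

We use the version of Wilkie's theorem of the complement \cite{Wi} proved by Karpinski and Macintyre \cite{KM}.

\begin{fact}\label{complement}
Let $\W_n$ be a collection of subsets of $\RR^n$, for each $n$. Assume that $\W=(\W_n)$ contains the semialgebraic sets and is closed under finite intersections, products, projections and linear bijections. Assume also, for each $A\in\W_n$, that
\begin{enumerate}
\item there is an $n'\ge n$ such that, for every $r$, the set $A$ is the projection of the zero set of a $C^r$ function on $\RR^{n'}$ whose graph is in $\W$;
\item the number of connected components of $A\cap Y$ is bounded as $Y$ ranges over the affine subspaces of $\RR^n$.
\end{enumerate}
Then the sets obtained from $\W$ by repeatedly taking finite unions, finite intersections, projections and closures form an o-minimal structure.
\end{fact}

We let $\W_n$ consist of all sets
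\[
\big\{y\in\RR^n:\ \big(y,\xi,F(\theta(\xi))\big)\in B\text{ for some }\xi\in\RR^m\big\},
\]
where $F$ is a finite tuple from $\F_m$ and $B$ is $\R$-definable. This $\W$ has the closure properties required in Fact \ref{complement}, and it is closed under finite unions. It contains the $\R$-definable sets and the graphs of all functions in $\F$ and of all $\F$-maps.

By cell decomposition, $B$ is the projection of a closed $\R$-definable set. For each $r$, this closed set is the zero set of an $\R$-definable $C^r$ function \cite[4.22]{DM}. So condition (1) holds, with $\F$-maps of class $C^r$ as the functions.

For a real-valued $\F$-map $f(b,z)\ge0$ of class $C^2$, we define
\[
f^\sharp(b,\delta,w,z):=\nabla_zf(b,z)+\delta(2z-w),
\]
an $\F$-map of class $C^1$. For $\delta>0$, the zeros of $f^\sharp(b,\delta,w,\cdot)$ are the critical points of
\begin{equation}\label{morse}
z\mapsto f(b,z)/\delta+|z|^2-\langle w,z\rangle .
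\end{equation}
By Sard's theorem, given $b$ and $\delta$, these zeros are all regular for almost every $w$.

\begin{lemma}\label{components}
The collection $\W$ satisfies condition (2).
\end{lemma}

\begin{proof}
Taking sums of squares, we write the sets $A\cap Y$ as projections of the zero sets $Z_b$ of $f(b,\cdot)$, for a single $f\ge0$ as above. Let $z_1,\dots,z_k$ lie in distinct components of $Z_b$, and choose $R>\max|z_i|^2$. The compact set $Z_b\cap\{|z|^2\le R\}$ is a disjoint union of compact sets $Z^i\ni z_i$. Choose bounded open sets $O_i\supseteq Z^i$ with disjoint closures.

For small $\delta>0$, the function $f(b,z)/\delta+|z|^2$ is at least $R$ on the boundary of each $O_i$, while it is less than $R$ at $z_i$. So for small $w$, the function \eqref{morse} has a critical point in each $O_i$. For a suitable such $w$, the map $f^\sharp(b,\delta,w,\cdot)$ thus has at least $k$ regular zeros. Lemma \ref{uniform} now bounds $k$ independently of $b$.
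\end{proof}

By Fact \ref{complement}, the structure $(\R,\F)$ is o-minimal, and each of its definable sets is obtained from $\W$ by the four operations listed there.

\subsection{Polynomial boundedness}

Write $B_R$ for the closed ball of radius $R$ about the origin. We call a closed set $A\subseteq\RR^n$ \textbf{approximable} if there is a $W\in\W_{m+n}$, for some $m$, such that for all $R,\eta>0$, some fiber $W_b$ satisfies
\[
A\cap B_R\subseteq W_b\subseteq A+B_\eta .
\]

\begin{lemma}\label{approx}
Every closed set definable in $(\R,\F)$ is approximable.
\end{lemma}

\begin{proof}
Closed sets in $\W$ are approximable. Approximability is preserved by finite unions, by permuting coordinates and by products with $\RR^k$. It is also preserved by finite intersections: given $R$ and $\eta$, compactness gives
\[
(A+B_{\eta'})\cap(A'+B_{\eta'})\cap B_R\subseteq(A\cap A')+B_\eta
\]
for small $\eta'>0$, so we can use the family $W_b\cap W'_{b'}\cap B_R$, with $R$ as a further parameter.

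Next, let $A$ be approximable and let $\pi$ be a coordinate projection. Given $R$ and $\eta$, compactness gives an $R'$ such that $\overline{\pi A}\cap B_R\subseteq\pi(A\cap B_{R'})+B_\eta$. If $A\cap B_{R'}\subseteq W_b\subseteq A+B_\eta$, then
\[
\overline{\pi A}\cap B_R\subseteq\pi(W_b)+B_\eta\subseteq\overline{\pi A}+B_{2\eta}.
\]
The sets in the middle are the fibers of a set in $\W$, so $\overline{\pi A}$ is approximable.

It follows that the class of projections of approximable sets contains $\W$ and is closed under the four operations. So it contains every definable set, and by the last paragraph, its closed members are approximable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
It remains to prove polynomial boundedness. By Miller's dichotomy \cite{Mi}, it suffices to show that $\exp$ is not definable. Suppose that it is, and let $A$ be the graph of the function $e^{-1/x}$ on $[0,1]$, with value $0$ at $0$. This function is $1$-Lipschitz. By Lemma \ref{approx}, the set $A$ is approximable by a family
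\[
W_b=\{(x,y):\ f(b,x,y,z')=0\text{ for some }z'\},
\]
where $f\ge0$ is an $\F$-map of class $C^2$. We put $z:=(y,z')$ and form $f^\sharp$ with respect to $z$.

Let $x_1,\dots,x_r\in(0,1]$ and $\eta>0$, and choose $b$ with $A\subseteq W_b\subseteq A+B_\eta$. The zero set $Z_i$ of $f(b,x_i,\cdot)$ is nonempty, and $|y-e^{-1/x_i}|\le2\eta$ on $Z_i$. For $|w|\le1$, the global minimizers of
\[
f(b,x_i,z)/\delta+|z|^2-\langle w,z\rangle
\]
stay in a fixed ball as $\delta\to0$, and the values of $f$ at them tend to $0$. So for small $\delta$ they lie within $\eta$ of $Z_i$. Choosing $w$ by Sard's theorem, we obtain parameters $(b,\delta,w)$, common to all $i$, and regular zeros $z_i=(y_i,z_i')$ of $f^\sharp(b,x_i,\delta,w,\cdot)$ such that
\[
|y_i-e^{-1/x_i}|\le3\eta\quad\text{for }i=1,\dots,r.
\]

For each fixed $r$, this statement transfers to $\UU$. Let $m'$ be the length of the tuple $(b,\delta,w)$, and take $r>m'$. Let $x_1\in\UU$ be a positive infinitesimal, put $x_{i+1}:=\exp(-\exp(1/x_i))$, and let $\eta$ be infinitely smaller than $e^{-1/x_r}$. Then
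\[
v(x_1),\ v(y_1),\ \dots,\ v(x_r),\ v(y_r)
\]
lie in distinct archimedean classes, so they are $\RR$-linearly independent. The tuple consisting of $b$, $\delta$, $w$ and all $x_i$ and $z_i$ is a regular zero of the $\F$-map $\big(f^\sharp(b,x_i,\delta,w,z_i)\big)_{i\le r}$, which has $m'+r$ more variables than components. Lemma \ref{rank} gives $2r\le m'+r$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the Main Theorem and the Main Corollary]
The operator $x_i\,\partial/\partial x_i$ multiplies $A_m$ by $\log m_i$, which preserves absolute convergence after decreasing $R>1$. So $\D$ is a system, and the Main Theorem follows from Proposition \ref{dirichlet} and Theorem \ref{general}.

By \cite[Theorem B]{DS00}, if a polynomially bounded o-minimal structure defines $\exp$ on $[0,1]$, then its expansion by $\exp$ is o-minimal and exponentially bounded. This applies to $(\R,\D)$. A Dirichlet series that converges somewhere converges absolutely for large $s$, so it is definable in $(\R,\D,\exp)$ on some half-line. On compact intervals to the right of its abscissa of convergence, it is definable in $\Ran$. So is $(s-1)\zeta(s)$ on every compact interval.
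\end{proof}

\begin{proof}[Proof of the Second Theorem]
The functions $0$ and $\pm L^{(k)}(-\log x_i)$ form a system. Every finite tuple from it is a linear image of one of the maps in Proposition \ref{eulerprop}, so it is finitely determined. Part (1) now follows from Theorem \ref{general}.

For part (2), let $f(s):=\zeta(s)+e^{-s^2}\sin s$, which is positive on $(1,\infty)$. The function $L(s):=\log f(s+2)$ satisfies \eqref{euler} with $L_p(X)=-\log(1-p^{-2}X)$. By part (1), the expansion $\R'$ of $\Ran$ by $L(-\log x)$ is o-minimal and polynomially bounded. If the expansion of $\R'$ by $\zeta$ were o-minimal, then so would be its further expansion by $\exp$, by \cite{Sp}. But the latter defines $f-\zeta$ on $(2,\infty)$, and this function has infinitely many isolated zeros. For the same reason, $(\R',\D)$ is not o-minimal.
\end{proof}

\subsection{Open questions}
\begin{enumerate}
\item For which subfields $k\subseteq\RR$ does the Main Theorem hold for all polynomially bounded o-minimal expansions of $\Ran$ with field of exponents $k$? It holds for $k=\QQ$, and it fails for the field of exponents of the structure $\R'$ above.
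\item Is $(\R,\D)$ model complete, if all $\R$-definable sets are named in the language? Our proof describes its definable sets using closures as well as projections.
\end{enumerate}

\end{document}
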